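\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
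\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{The Perfect Identifiability Conjecture Holds for\\
$3\times b\times c$ and $2\times2\times b\times c$ Tensors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauenstein, Oeding, Ottaviani and Sommese conjectured that, apart from square matrix pencils, a general complex tensor has a unique shortest decomposition only in the formats $(3,4,5)$ and $(2,2,2,3)$. We prove this for all formats $(3,b,c)$ and $(2,2,b,c)$, and we determine the generic rank in the perfect cases. The proof shows that uniqueness forces an asymmetric factor of the Terracini determinant, and uses vector bundles on an elliptic curve. For other formats we obtain a criterion, but the conjecture remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{rank} of a tensor in $\CC^{a_1}\otimes\dots\otimes\CC^{a_d}$ is the least number of decomposable tensors that add up to it. A format $(a_1,\dots,a_d)$ with $d\ge3$ and all $a_j\ge2$ is \emph{identifiable} if a general tensor has exactly one shortest decomposition, up to the order of the summands. Such a decomposition is a canonical form for the tensor. The classical instance is the Weierstrass--Kronecker form of a pencil of square matrices, of format $(2,k,k)$.

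Hauenstein, Oeding, Ottaviani and Sommese discovered two more identifiable formats, $(3,4,5)$ and $(2,2,2,3)$ \cite[Theorems 1.1 and 1.2]{HOOS}. Their experiments suggested that there are no others.

\begin{conjecture*}[{\cite[Conjecture 1.3]{HOOS}}]
Up to the order of the factors, the identifiable formats are $(2,k,k)$, $(3,4,5)$ and $(2,2,2,3)$.
\end{conjecture*}

For symmetric tensors the corresponding list was completed by Galuppi and Mella \cite{GM}, after work of Mella \cite{Mella}. Casarotti and Mella \cite{CM} used the Noether--Fano inequality to exclude many partially symmetric formats. They need the degree in each factor to exceed the dimension of its vector space, so their result does not apply to ordinary tensors. For these, the conjecture is known for unbalanced formats and for those on the boundary of that range \cite{BCO}, and finitely many further formats were decided by computation in \cite{HOOS}. Uniqueness below the generic rank is a different question, which is much better understood \cite{MM}.

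In this article we settle the conjecture for the two infinite families that contain its sporadic cases.

\begin{theorem*}[Classification of identifiable formats]
A format $(3,b,c)$ with $3\le b\le c$ is identifiable if and only if it is $(3,4,5)$. A format $(2,2,b,c)$ with $2\le b\le c$ is identifiable if and only if it is $(2,2,2,3)$.
\end{theorem*}

\begin{example}
In the format $(3,2k,2k+1)$, a sum of $3k$ decomposable tensors has exactly as many parameters as the ambient space. For $k=1$ this is a pencil and for $k=2$ it is $(3,4,5)$. For $k=3$, numerical monodromy gives $38$ decompositions \cite{HOOS}. Our results show that for every $k\ge3$ a general tensor has rank $3k$ and more than one decomposition of that length. The same holds for $(2,2,k,k+1)$ with $k\ge3$, where the rank is $2k$.
\end{example}

Section~\ref{sec:prelim} fixes notation and introduces the Terracini determinant $J$. In Section~\ref{sec:asym} we show, for an arbitrary format, that identifiability produces an irreducible factor of $J$ that treats the summands unequally, provided $J$ has the expected multiplicity along the diagonals. We verify this proviso for our two families in Section~\ref{sec:interp}. Section~\ref{sec:main} proves the main theorem by showing that there is no room for such a factor. Section~\ref{sec:appl} gives two applications and states what is missing for the full conjecture.

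\section{Perfect Formats and the Terracini Determinant}
\label{sec:prelim}

Let $V=A_1\otimes\dots\otimes A_d$ with $\dim A_j=a_j$, and let $X=\prod_j\PP(A_j)\subset\PP(V)$ be the Segre variety. We set
\[
n=\dim X,\qquad D=n+1 .
\]
If a general tensor has rank $g$, then its shortest decompositions form a variety of dimension $gD-\dim V$. Hence an identifiable format is \emph{perfect}, meaning that
\[
r=\dim V/D
\]
is an integer, and its generic rank is $r$. For the rest of this section the format is perfect.

We regard $\xi\in V^*$ as a section of $\cO_X(1)$. It is \emph{singular} at $x\in X$ if it vanishes on the affine tangent space $\widehat T_x\subset V$. The duals $\widehat T_x^*$ form the first jet bundle of $\cO_X(1)$. This bundle has rank $D$ and determinant $K_X\otimes\cO_X(D)=\cO_X(D-a_1,\dots,D-a_d)$.

\begin{definition}
The \emph{Terracini determinant} $J(x_1,\dots,x_r)$ is the determinant of the restriction map $V^*\to\widehat T_{x_1}^*\oplus\dots\oplus\widehat T_{x_r}^*$.
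\end{definition}

Write $x_i=x_{i1}\otimes\dots\otimes x_{id}$. Then $J$ is a polynomial, homogeneous of degree $D-a_j$ in each vector $x_{ij}$. By Terracini's Lemma, $J\ne0$ if and only if the generic rank is $r$. The polynomial $J$ is invariant under $\prod_j\SL(A_j)$, and so is each irreducible factor, because this group is connected and has no nontrivial characters. Permuting the points $x_i$ changes $J$ at most by a sign.

For a multihomogeneous polynomial $F$ on $X^r$, let $\mu_{ik}(F)$ be its multiplicity along the diagonal $\{x_i=x_k\}$. Suppose that $J\neq0$ and that $F$ is an irreducible factor of $J$. Let $o_i(F)$ be the number of its images, up to scalars, under the permutations that fix $i$. All these images divide $J$ and have the same degrees in $x_i$. Therefore
\begin{equation}
\label{eq:orbit}
o_i(F)\cdot\deg_{x_{ij}}F\ \le\ D-a_j\qquad\text{for all } i,j .
\end{equation}

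Identifiability enters our argument only through the following result.

\begin{theorem}[{\cite[Theorem 2.1]{Mella}, \cite[Corollary 4.5]{CR}}]
\label{thm:mella}
Suppose that the format is identifiable, and let $x_2,\dots,x_r\in X$ be general. The sections of $\cO_X(1)$ singular at these points form a space of dimension $n+1$, and they define a birational map $\tau\colon X\dashrightarrow\PP^n$.
\end{theorem}

\section{Asymmetry of the Terracini Determinant}
\label{sec:asym}

The polynomial $J$ is symmetric up to sign, but its factors need not be. The next result shows that identifiability forces this symmetry to break.

\begin{theorem}
\label{thm:asym}
Suppose that the format is identifiable, that $r\ge3$, and that $\mu_{12}(J)\le n+3$. Then $J$ has an irreducible factor $F$ with $\mu_{12}(F)\ne\mu_{13}(F)$.
\end{theorem}

\begin{proof}
Let $K$ be the function field of $X^{r-1}$, and view $x_2,\dots,x_r$ as $K$-points of $X_K$. Choose a $K$-basis $\xi_0,\dots,\xi_n$ of the sections singular at these points. By Theorem~\ref{thm:mella}, the map $\tau=(\xi_0:\dots:\xi_n)$ is birational. In local coordinates $z_1,\dots,z_n$, the function $J(\,\cdot\,,x_2,\dots,x_r)$ is a unit times
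\[
W_z(\xi)=\det\bigl(\xi_k,\ \partial\xi_k/\partial z_1,\ \dots,\ \partial\xi_k/\partial z_n\bigr)_{0\le k\le n}.
\]
Thus $\tau$ is defined and \'etale on $\Omega=X_K\setminus\{J=0\}$. Being birational, it is an open immersion there.

Let $E_i$ be the exceptional divisor of the blow-up of $x_i$, for $i\ge2$. Center the coordinates at $x_i$ and use the chart $z=(\varepsilon,\varepsilon w_2,\dots,\varepsilon w_n)$. We can write $\xi_k=\varepsilon^2\eta_k$ with $\eta_k$ regular. The coordinate change has Jacobian $\varepsilon^{n-1}$, so
\[
W_z(\xi)=\varepsilon^{2(n+1)-(n-1)}\,W_{(\varepsilon,w)}(\eta)=\varepsilon^{n+3}\,W_{(\varepsilon,w)}(\eta).
\]
By assumption and symmetry, $\mu_{1i}(J)\le n+3$. Hence $W_{(\varepsilon,w)}(\eta)$ is nonzero at the generic point of $E_i$. At that point $\tau=(\eta_0:\dots:\eta_n)$ is \'etale, and therefore a local isomorphism. It maps $E_i$ onto an irreducible hypersurface $\{g_i=0\}\subset\PP^n_K$ that defines the same valuation of the function field.

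The center of this valuation on $X_K$ is the point $x_i$. It follows that the hypersurfaces $\{g_i=0\}$ are pairwise distinct. It also follows that they are disjoint from the open set $\tau(\Omega)$, since otherwise the center would be a divisor of $\Omega$.

The polynomial $P=g_2(\xi_0,\dots,\xi_n)$ therefore has no zeros on $\Omega$. By Gauss's Lemma it is a $K$-multiple of a product of irreducible factors of $J$. Put $e=\deg g_2$, so that $P=\varepsilon^{2e}g_2(\eta)$ near each $E_i$. Then $P$ has multiplicity $2e+1$ at $x_2$ and multiplicity $2e$ at $x_3$. Hence one of its factors has different multiplicities at $x_2$ and $x_3$.
\end{proof}

\begin{example}
For the format $(3,4,5)$ we have $r=6$. Suppose that the five vectors $x_{13},x_{23},x_{43},x_{53},x_{63}\in A_3$ lie in a hyperplane $A_3'$. The six tangent spaces meet $A_1\otimes A_2\otimes A_3'$ in subspaces whose dimensions add up to at least $5\cdot9+4>48$. So the determinant $F$ of these five vectors divides $J$. It has $\mu_{12}(F)=1$ and $\mu_{13}(F)=0$.
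\end{example}

\section{Interpolation via Elliptic Curves}
\label{sec:interp}

In this section and the next we write
\[
X=Y\times\PP(B)\times\PP(C),\qquad \dim B=b\ge2,\qquad\dim C=c\ge2 .
\]
Here $Y\subset\PP(A)$ is either the plane $\PP^2$, with $a=\dim A=3$, or the quadric $\PP^1\times\PP^1$, with $a=4$. In both cases $D=b+c+1$ and $r=abc/D$. If $a_j=2$, we call the determinant $[x_{ij},x_{kj}]$ a \emph{bracket}.

\begin{theorem}
\label{thm:interp}
Suppose that $r$ is an integer with $r\ge\max\{b,c,5\}$. Then $J\ne0$ and $\mu_{12}(J)\le n+3$. If $Y$ is the quadric, then $J$ is not divisible by a bracket in either factor of $Y$.
\end{theorem}

We will split $B$ into blocks, as in the work of Strassen \cite{Strassen} and of Abo, Ottaviani and Peterson \cite{AOP}. For each block we show that the defect is both divisible by an integer $t$ and smaller than $t$. Divisibility comes from a fixed point theorem of Koll\'ar and Szab\'o. Our use of it is modeled on the bounds for splitting fields by Reichstein and Youssin \cite{RY2}.

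\begin{theorem}[Going Down, {\cite[Proposition A.2]{RY}}]
\label{thm:down}
Let a finite abelian group act on two complex varieties, and let $f$ be an equivariant rational map from the first to the second. If the source has a smooth fixed point and the target is proper, then the target has a fixed point.
\end{theorem}

The upper bound comes from vector bundles on an elliptic curve $\Gamma$. We use the following standard facts \cite{Atiyah}. Every bundle on $\Gamma$ is a direct sum of semistable bundles, and tensor products of semistable bundles are semistable. A semistable bundle of degree $e>0$ has $h^0=e$. One of degree $e\le0$ has no sections after a twist by a general line bundle of degree zero.

The next lemma is of a familiar kind. We include a proof because we need it for a prescribed, possibly nonreduced, divisor.

\begin{lemma}
\label{lem:hecke}
Let $Z$ be an effective divisor of degree $\delta\ge s$ on $\Gamma$. The kernel of a general map $\varphi\colon\cO_\Gamma^s\to\cO_Z$ is semistable of degree $-\delta$.
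\end{lemma}

\begin{proof}
A general $\varphi$ is surjective, and it is injective on global sections. Suppose that $\ker\varphi$ has a subsheaf of rank $0<\rho<s$ and slope greater than $-\delta/s$. Let $\cS$ be the saturation of this subsheaf in $\cO_\Gamma^s$. Put $e=-\deg\cS$, and let $\ell$ be the length of $\varphi(\cS)$. Since $\cS\cap\ker\varphi$ has degree $-e-\ell$, we get
\[
s(e+\ell)<\rho\delta,\qquad\text{and also}\qquad h^0(\cS)\le\ell .
\]
The ideal $\varphi(\cS)\subset\cO_Z$ defines a subdivisor $Z_0$ of degree $\delta-\ell$ on which $\varphi|_\cS$ vanishes. For fixed $\cS$ and $Z_0$, this vanishing imposes $\rho(\delta-\ell)$ independent linear conditions on $\varphi$.

Let $\cQ=\cO_\Gamma^s/\cS$. By Riemann--Roch and Serre duality, the tangent space $\Hom(\cS,\cQ)$ to the Quot scheme has dimension $se+\dim\Hom(\cQ,\cS)$. A map $\cQ\to\cS$ is given by a constant $s\times s$ matrix that kills a fiber of $\cS$ and has image in $H^0(\cS)$. So the possible $\cS$ form a family of dimension at most
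\[
se+\ell(s-\rho)<\rho(\delta-\ell).
\]
There are finitely many choices of $\rho,e,\ell$ and $Z_0$. Hence a general $\varphi$ admits no such $\cS$.
\end{proof}

We now set up the blocks, under the hypotheses of Theorem~\ref{thm:interp}. Since $r$ divides $abc$ and $r>a$, it has a common factor with $b$ or with $c$. The theorem is symmetric in $B$ and $C$, so we may assume that $m=\gcd(b,r)\ge2$. Put
\[
q=b/m,\qquad t=r/m,\qquad X'=Y\times\PP(C),\qquad B_0=\CC^q,\qquad V_0=A\otimes B_0\otimes C .
\]
Then $t\ge q$ and
\begin{equation}
\label{eq:count}
\dim V_0=aqc=tD=rq+t(c+1).
\end{equation}
As $t$ and $q$ are coprime, $t$ divides $ac$. We view $\xi\in V_0^*$ as a $B_0^*$-valued section of $\cO_{X'}(1)$.

\begin{definition}
A \emph{packet} is an ordered list of subschemes of $X'$, called its members, of one of the following two kinds:
\begin{enumerate}[(I)]
\item a connected subscheme of length two, followed by $m-2$ points;
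\item when $Y$ is the quadric, $m$ points of which the first two have the same image in the first factor $\PP^1$.
\end{enumerate}
A \emph{marking} selects one member, supported at a point $x'$, and a nonzero vector $\beta\in B_0$. We say that $\xi\in V_0^*$ \emph{satisfies} the marked packet if
\begin{enumerate}[(a)]
\item $\xi$ vanishes on each member;
\item the scalar section $\xi(\beta)$ is singular at $x'$;
\item when the marked member has length two, the Hessian quadratic form of $\xi(\beta)$ at $x'$ vanishes on its tangent direction.
\end{enumerate}
\end{definition}

These are $mq+c+1$ linear conditions. By \eqref{eq:count}, $t$ marked packets give a square system.

\begin{proposition}
\label{prop:packets}
Fix a kind of packet and the position of the marked member. No nonzero $\xi\in V_0^*$ satisfies $t$ general marked packets of this type.
\end{proposition}

\begin{proof}
With $\beta$ taken up to scale, the marked packets of this type form a smooth irreducible projective variety $M$. The conditions (a)--(c) are closed. So the dimension of the solution space attains its minimum $h$ at a general point of $M^t$. We show that $t\mid h$ and that $h<t$.

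\emph{Step 1: $t$ divides $h$.}
Write $X'=\prod_j\PP(U_j)$. Since $t\mid ac$, we can factor $t=\prod_jt_j$ with $t_j\mid\dim U_j$, and write $U_j=\CC^{t_j}\otimes U_j'$. On $\CC^{t_j}$ consider the cyclic shift and the matrix $\operatorname{diag}(1,\zeta,\dots,\zeta^{t_j-1})$, where $\zeta$ is a primitive $t_j$-th root of unity. These two matrices commute up to a scalar and generate the full matrix algebra. Taken over all $j$, they define an abelian subgroup $H\subset\prod_j\PGL(U_j)$ of order $t^2$. Every $H$-invariant subspace of $V_0^*$ is a module over the algebra of $t\times t$ matrices, so its dimension is divisible by $t$.

The diagonal matrices generate a subgroup of index $t$ in $H$. It lies in a torus, and hence fixes a point of $M$ by Borel's fixed point theorem. The $H$-orbit of this point has at most $t$ elements. It has exactly $t$, because each coordinate of the marked point $x'$ lies in an eigenspace of the corresponding diagonal matrix, and the shifts permute these eigenspaces freely. The orbit is therefore a smooth $H$-fixed point of $\Sym^tM$.

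The solution space defines an $H$-equivariant rational map $\Sym^tM\dashrightarrow\Gr(h,V_0^*)$. By Theorem~\ref{thm:down}, $V_0^*$ has an $H$-invariant subspace of dimension $h$. Hence $t\mid h$.

\emph{Step 2: $h<t$.}
We place the packets over an elliptic curve $\Gamma$. If $a=4$, fix a line bundle $L_1$ of degree two, and let $\iota$ be the involution of the double cover it defines. Choose a divisor $Z=Z_1+\dots+Z_t$ of degree $r$. Each $Z_k$ consists of $m-2$ general points together with $2y$ in kind (I), or with $y+\iota(y)$ in kind (II), where $y$ is another general point. Let $y_k\in Z_k$ be the point in the marked position. Choose general $\gamma\in H^0(\cO_Z)\otimes C$ and $\beta_1,\dots,\beta_t\in B_0$, and set
\[
\cB=\ker\Bigl(B_0^*\otimes\cO_\Gamma\xrightarrow{\ (\beta_k)\ }\bigoplus_k\CC_{y_k}\Bigr),\qquad
\cC=\ker\bigl(C^*\otimes\cO_\Gamma\xrightarrow{\ \gamma\ }\cO_Z\bigr).
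\]
Since $t\ge q$ and $r\ge c$, Lemma~\ref{lem:hecke} shows that $\cB$ and $\cC$ are semistable. Hence so is $\cE=\cB\otimes\cC$. For a line bundle $L$ of degree $a$, equation \eqref{eq:count} gives
\[
\deg(\cE\otimes L)=aqc-tc-rq=t .
\]

Now let $L$ be general. Embed $\Gamma$ in $Y$ by $|L|$ if $a=3$, and by the pencils $|L_1|$ and $|L\otimes L_1^{-1}|$ if $a=4$. In both cases $A^*=H^0(L)$. The element $\gamma$ lifts $Z$ to $X'$, and this gives $t$ marked packets. Let $\xi\in V_0^*=H^0(B_0^*\otimes C^*\otimes L)$ satisfy them.

We claim that $\xi\in H^0(\cE\otimes L)$. Away from the marked points this is condition (a). Let $z$ be a local coordinate at $y_k$, let $e\in\{1,2\}$ be the multiplicity of $y_k$ in $Z$, and extend $\gamma$ to a local section $\gamma(z)$. Near $y_k$, the sheaf $\cE$ consists of the families of bilinear forms on $B_0\times C$ with
\[
\xi(\beta_k,\,\cdot\,)\equiv0\bmod z,\qquad
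\xi(\,\cdot\,,\gamma(z))\equiv0\bmod z^e,\qquad
\xi(\beta_k,\gamma(z))\equiv0\bmod z^{e+1}.
\]
The first condition follows from (b) and the second from (a). The third follows from (b) and (c), by restricting to the curve $z\mapsto(z,\gamma(z))$ in $X'$. This proves the claim.

There is one more condition on $\xi$. Let $p\in\Gamma$ be a general point if $a=3$, and let $p=\iota(y_1)$ if $a=4$. In both cases $p$ does not depend on $L$, and it lies in the tangent plane of $Y$ at $y_1$. By (b), the bilinear form $\xi|_p$ vanishes at $(\beta_1,\gamma(y_1))$. Let $\cK$ be the kernel of the corresponding evaluation map $\cE\to\CC_p$. This map is surjective: $p$ is not a marked point, and if $p\in Z$ then $\gamma(p)$ is not proportional to $\gamma(y_1)$. Thus
\[
\xi\in H^0(\cK\otimes L),\qquad\deg(\cK\otimes L)=t-1,
\]
and $\cK$ does not depend on $L$.

Decompose $\cK$ into semistable bundles, and let $\cK_+$ be the sum of those of slope greater than $-a$. As $L$ is general, $h^0(\cK\otimes L)=\deg(\cK_+\otimes L)$. If $\cK_+=\cK$, this number is $t-1$. Otherwise the semistability of $\cE$ bounds it by $t\cdot\rk\cK_+/\rk\cE<t$. Hence $h<t$, and Step 1 gives $h=0$.
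\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Write $B=B_1\oplus\dots\oplus B_m$ with $B_l\cong B_0$, and decompose $\xi=(\xi_1,\dots,\xi_m)\in V^*$ accordingly. We index the $r$ points by pairs $(k,l)$ with $1\le k\le t$ and $1\le l\le m$, and take them of the form
\[
(x'_{kl},\beta_{kl})\in X'\times\PP(B),\qquad\beta_{kl}\in B_l .
\]
The section $\xi$ is singular at this point if and only if all of $\xi_1,\dots,\xi_m$ vanish at $x'_{kl}$ and $\xi_l(\beta_{kl})$ is singular there. In local coordinates $J$ is therefore a unit times a product $J_1\cdots J_m$. Here $J_l$ is the determinant of the conditions (a) and (b) on $\xi_l$, for the $t$ lists $(x'_{k1},\dots,x'_{km})$ marked at position $l$.

If $Y$ is the quadric, let these lists be general packets of kind (II). By Proposition~\ref{prop:packets}, each $J_l$ is nonzero. So $J$ is nonzero at a configuration in which two points have the same image in the first $\PP^1$. By symmetry, this proves the statement about brackets.

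For either $Y$, now take $t$ general packets of kind (I). For the $k$-th packet, choose local coordinates on $X'$ in which the member of length two lies at the origin and points along the first axis. Put $x'_{k1}=0$ and $x'_{k2}=(\varepsilon_k,0,\dots,0)$. In $J_l$, replace the $q$ values of $\xi_l$ at $x'_{k2}$ by first divided differences. This extracts a factor $\varepsilon_k^q$. For $l\in\{1,2\}$, the derivative of $\xi_l(\beta_{kl})$ along the first axis can then be replaced by a second divided difference, which extracts one more factor $\varepsilon_k$. At $\varepsilon_1=\dots=\varepsilon_t=0$, the remaining determinant is that of the conditions (a)--(c). It is nonzero by Proposition~\ref{prop:packets}. Since $mq=b$, along this family
\[
J=(\text{unit})\cdot(\varepsilon_1\cdots\varepsilon_t)^{b+2}.
\]

Consequently $J\ne0$, and $J$ has multiplicity at most $b+2$ along the locus in $X^r$ where two of the points have the same image in $X'$. In an affine chart of $X'\times\PP(B)$, write $x_1=x_2+(v,w)$ and expand $J$ in $v$ and $w$. Some nonzero term has degree at most $b+2$ in $v$, and every term has degree at most $D-b$ in $w$. Hence $\mu_{12}(J)\le D+2=n+3$.
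\end{proof}

\section{Classification of Identifiable Formats}
\label{sec:main}

We can now prove the theorem from the introduction. The two sporadic formats turn out to be the solutions of the equation $r=c+1$.

\begin{theorem}[Classification of identifiable formats]
\label{thm:main}
Among the formats $(3,b,c)$ with $3\le b\le c$ and $(2,2,b,c)$ with $2\le b\le c$, exactly $(3,4,5)$ and $(2,2,2,3)$ are identifiable.
\end{theorem}

\begin{proof}
These two formats are identifiable by \cite[Theorems 1.1 and 1.2]{HOOS}. Conversely, consider an identifiable format in one of the two families. A general tensor has rank $r=abc/D<ab$, and its flattening $C^*\to A\otimes B$ has rank $\min\{c,ab\}$. Hence $r\ge c$.

The case $r=c$ is known \cite{BCO}, and we recall the argument. Here $c=ab-b-1$, so a general $\PP^{c-1}$ in $\PP(A\otimes B)$ has dimension complementary to $Y\times\PP(B)$. It meets this variety in $\deg(Y)\binom{b+1}{2}$ points in linearly general position, and any $c$ of them give a decomposition. There are more than $c$ such points, since $\binom{b+1}{2}>2b-1$ for $b\ge3$ and $b(b+1)>3b-1$ for $b\ge2$. So this case does not occur.

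If $r=c+1$, then $b\,\bigl((a-1)c-1\bigr)=(c+1)^2$. Multiplying by $(a-1)^2$ shows that $(a-1)c-1$ divides $a^2$. For $a=3$ we get $(b,c)=(4,5)$, and for $a=4$ we get $(b,c)=(2,3)$.

It remains to exclude $r\ge c+2$. In this case $b\ge3$, because $b=2$ would give $(c+2)(c+3)\le8c$. Also $r\ge6$, because $r=5$ would force $b=c=3$, which is not a perfect format. By Theorems~\ref{thm:interp} and~\ref{thm:asym}, $J$ has an irreducible factor $F$ for which the vector $(\mu_{12}(F),\dots,\mu_{1r}(F))$ is not constant. In particular, $F$ involves $x_1$. Let $G\subset S_r$ be the group of permutations that fix $F$ up to a scalar. Since $D-a_j\le b+c-1<2(r-1)$, inequality \eqref{eq:orbit} gives
\begin{equation}
\label{eq:small}
o_i(F)<2(r-1)\le\binom{r-1}{2}\qquad\text{whenever $F$ involves $x_i$.}
\end{equation}

\emph{Step 1: the symmetries of $F$.}
The number of rearrangements of the above vector divides $o_1(F)$. This number is $r-1$ if all entries but one agree, and it is at least $\binom{r-1}{2}$ otherwise. So after renumbering we have
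\[
\mu_{12}(F)\ne\mu_{13}(F)=\dots=\mu_{1r}(F),\qquad o_1(F)=r-1 .
\]
It follows that $G$ contains all permutations of $\{3,\dots,r\}$. By \eqref{eq:orbit}, $F$ has degree at most one in each vector $x_{1j}$.

Suppose that $F$ does not involve $x_3$. Then it is an irreducible invariant of $x_1$ and $x_2$ alone, and hence a bracket, by the first fundamental theorem for $\SL$. As $b,c\ge3$, this bracket belongs to a factor of the quadric $Y$. That contradicts Theorem~\ref{thm:interp}.

So $F$ involves $x_3$. Among the permutations fixing $3$, those that preserve $\{1,2\}$ form a subgroup of index $\binom{r-1}{2}$. By \eqref{eq:small}, some element of $G$ fixes $3$ and sends an index $k\ge4$ into $\{1,2\}$. Conjugating the transposition $(3\,k)$ by it, we see that $G$ contains $(1\,3)$ or $(2\,3)$. The latter is impossible because $\mu_{12}(F)\ne\mu_{13}(F)$. Therefore $G$ is the stabilizer of the index $2$. In particular, $F$ is symmetric or alternating in the $r-1$ points other than $x_2$, and multilinear in them.

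\emph{Step 2: $F$ depends only on the images $y_i\in Y$ of the points $x_i$.}
Suppose that $F$ involves the $B$- or the $C$-coordinate of $x_1$, and let $s\in\{b,c\}$ be the dimension of that factor. Let $\alpha$ be the degree of $F$ in the same coordinate of $x_2$. The product of the $r$ images of $F$ under $S_r$ divides $J$, so
\[
r-1+\alpha\ \le\ D-s\ \le\ c+1\ \le\ r-1 .
\]
Hence $\alpha=0$, $s=b$ and $r=c+2$. The total degree of $F$ in this factor is $c+1$, and it is divisible by $b$ because $F$ is $\SL$-invariant. Thus $D=\kappa b$ for an integer $\kappa$, and $\kappa\ge3$ since $D>2b$. The equation $rD=abc$ becomes $\kappa(c+2)=ac$. This forces $a=4$, $\kappa=3$ and $c=6$, and then $2b=7$, which is absurd.

So $F$ can involve $B$ and $C$ only at $x_2$. A single vector has no nonconstant invariants, so $F$ does not involve them at all.

\emph{Step 3: there is no such $F$.}
Let $U$ be the tensor product of those factors of $A$ that $F$ involves at $x_1$. Then $F$ is a multilinear form on $U^{r-1}$ whose coefficients are polynomials in $y_2$. Since $\dim U\le4<r-1$, this form is not alternating. Hence it is the polarization of a nonzero invariant $\Phi(u,y_2)$ of degree $r-1$ in $u\in U$.

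If $U=\CC^3$, there is no such invariant. If $U=\CC^2$, then $\Phi$ is a power of a bracket, so $F$ is a product of $r-1$ brackets and is reducible.

Finally, let $U=\CC^2\otimes\CC^2$, and let $\langle\cdot,\cdot\rangle$ be the bilinear form associated with the determinant. The invariant $\Phi$ is determined by its restriction to scalar matrices $u$, which is an $\SL_2$-invariant of two vectors. This gives, up to a constant,
\[
\Phi(u,y_2)=\det(u)^k\,\langle u,y_2\rangle^l,\qquad k,l\ge0,\qquad 2k+l=r-1 .
\]
If $k=0$, then $F=\prod_{i\ne2}\langle y_i,y_2\rangle$ is reducible. Let $k\ge1$. For general $u$, the polynomial $\lambda\mapsto\Phi(u+\lambda y,y_2)$ has degree $k\ge1$ when $y=y_2$, and degree $k+l\ge2$ when $y\in Y$ is general. The first fact shows that $F$ does not vanish identically on $\{y_1=y_2\}$. The second shows the same for $\{y_1=y_3\}$. Hence $\mu_{12}(F)=\mu_{13}(F)=0$, a contradiction.
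\end{proof}

\section{Applications}
\label{sec:appl}

The generic rank of a format is not known in general; see \cite{AOP} for a conjectural answer and \cite{Strassen, AOP} for many cases. Theorem~\ref{thm:interp} determines it for the perfect formats in our two families that are not unbalanced.

\begin{corollary}
Let $2\le b\le c$, and consider the format $(3,b,c)$ with $a=3$ or $(2,2,b,c)$ with $a=4$. Suppose that $r=abc/(b+c+1)$ is an integer with $r\ge\max\{c,5\}$. Then a general tensor has rank $r$ and finitely many shortest decompositions. There are at least two, unless the format is $(3,4,5)$.
\end{corollary}

\begin{proof}
The first assertion holds because $J\ne0$. The second is Theorem~\ref{thm:main}, since $a=3$ and $b=2$ would give $c\le r\le3$.
\end{proof}

Theorem~\ref{thm:asym} applies to every format, and it yields the following test.

\begin{corollary}
\label{cor:test}
A perfect format with $r>n$ and $\mu_{12}(J)\le n+3$ is not identifiable.
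\end{corollary}

\begin{proof}
Otherwise, let $F$ be as in Theorem~\ref{thm:asym}. The nonconstant vector of multiplicities $\mu_{1k}(F)$ has at least $r-1$ rearrangements, so $o_1(F)\ge r-1$. Since $F$ involves $x_1$, inequality \eqref{eq:orbit} gives $r-1\le D-2$. That is, $r\le n$.
\end{proof}

The hypothesis on $J$ can be certified by expanding one determinant along one arc on which two points collide, and no decomposition has to be computed. We have proved it only for our two families. For a variety $Y$ of larger dimension, the bundle $\cE\otimes L$ has degree $t(\dim Y-1)$, and Step 2 of Proposition~\ref{prop:packets} no longer gives $h<t$.

\begin{problem}
Show that $\mu_{12}(J)\le n+3$ for every perfect format with $J\ne0$.
\end{problem}

By Corollary~\ref{cor:test}, a solution would prove the conjecture whenever $r>n$. For $r\le n$ it would reduce the conjecture to excluding asymmetric factors of low degree, as in Section~\ref{sec:main}.

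\end{document}
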